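\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\IC}{\mathit{IC}}
\newcommand{\CP}{\mathit{CP}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\epsilon}{\varepsilon}

\title{Competitive Payoffs of Exchange Markets without Side Payments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what the cooperative game of an exchange market reveals about its competitive equilibria. For transferable utility, Shapley and Shubik showed in 1975 that every market game comes from a market whose competitive payoffs fill the core, and also from a market whose only competitive payoff is any prescribed core point. They conjectured analogous statements for the inner core of games without side payments. Earlier work on this conjecture relies on production. We settle it for pure exchange markets with concave utilities by characterizing, in terms of the game alone, all possible sets of competitive payoffs. The first statement is true. The second is true for two players and false for three, where a game can force a continuum of competitive payoffs. For regular games, the obstruction is topological: a compact subset of the strict inner core is the set of competitive payoffs of a representing market if and only if it meets every component of nonzero index. Four players suffice to create arbitrarily many such components.
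\end{abstract}

\section{Introduction}

An exchange market can be described at two levels of detail. The finer description lists commodities, endowments, and utility functions, and it determines the competitive equilibria. The coarser one is a cooperative game, which only records the payoffs that each coalition can reach by trading internally. Many markets share the same game. It is therefore natural to ask which predictions about equilibrium survive the passage from the market to the game.

When utility is transferable, almost none do. \citet{ShSh75} proved two results for every market game:
\begin{enumerate}
\item[(I)] Some market that represents the game has the entire core as its set of competitive payoffs.
\item[(II)] For each point of the core, some market that represents the game has this point as its only competitive payoff.
\end{enumerate}
They conjectured that both results extend to games without side payments if the core is replaced by the \emph{inner core}. The latter consists of the feasible payoff vectors that no coalition can improve upon even when utility becomes transferable at suitable positive rates. The next example indicates why the second statement is in trouble.

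\begin{example}\label{ex:intro}
There are three players, each of whom can secure a payoff of $-3$ alone. Each of the pairs $(1,2)$, $(2,3)$, and $(3,1)$ can secure $3$ for its first member and $-3$ for its second. Together, the players can reach every $x\le(3,3,3)$ with $x_1+x_2+x_3\le0$ and $x_1+3x_2+2x_3\le0$.
\begin{itemize}
\item If utilities are added with weights $(1,1,1)$, every pair is worth $0$, and so is the grand coalition. The core of the resulting game is the single point $(0,0,0)$.
\item With weights $(1,3,2)$, the pairs are worth $-6$, $3$, and $3$, and the grand coalition is worth $0$. The core is the single point $(-3,-3,6)$, which corresponds to the feasible payoff vector $(-3,-1,3)$.
\item In any market behind this game, maximizing weighted welfare produces prices, and these prices divide the welfare according to a point of the core. For the two weight vectors above, there is only one such point. As we will see, this makes \emph{both} $(0,0,0)$ and $(-3,-1,3)$ competitive, whatever the commodities and utility functions are.
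\end{itemize}
\end{example}

The reasoning in the example applies to all weights. Every market selects, for each weight vector, some points from the core of the corresponding game with side payments. Our first result (Theorem~\ref{thm:main}) says that this \emph{core selection} determines the competitive payoffs, and that every core selection can be reproduced by a pure exchange market with finitely many commodities. In the market that we construct, different groups of commodities are perfect complements, and each group enforces the constraints for one ranking of the weights.

This characterization has the following consequences.
\begin{itemize}
\item \emph{Statement (I) holds.} Every totally balanced game is represented by an exchange market whose competitive payoffs are exactly the inner core (Corollary~\ref{cor:fill}).
\item \emph{Statement (II) fails.} There is a three-player game for which all representing markets share a continuum of competitive payoffs (Theorem~\ref{thm:three}). With two players, the statement is true (Proposition~\ref{prop:two}).
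\item \emph{For regular games, an index condition takes the place of (II).} Each component of the strict inner core has an integer index that depends only on the game. A subset of the strict inner core is the set of competitive payoffs of a representing market exactly when it is compact and meets all components of nonzero index (Theorem~\ref{thm:index}). The number of these components is unbounded even for four players (Theorem~\ref{thm:four}).
\end{itemize}

Section~\ref{sec:related} reviews the literature, and Section~\ref{sec:model} fixes the definitions. The general characterization appears in Section~\ref{sec:realizable}. We apply it to statement (II) in Section~\ref{sec:unavoidable} and to regular games in Section~\ref{sec:regular}. Section~\ref{sec:discussion} comments on production and lists what remains open. The longer proofs are collected in the Appendix.

\section{Related work}\label{sec:related}

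\subsection{Market games}
\citet{ShSh69} identified the market games with transferable utility as the totally balanced games, using a ``direct market'' in which each player owns one personal commodity. Without side payments, \citet{BiBi73} showed that games of concave exchange markets are totally balanced. They proved the converse for polyhedral games and conjectured it in general. \citet{Bill74} obtained a representation by markets with production, and \citet{MasC75} obtained an exchange representation under a slack condition. Our construction borrows the personal commodities of \citeauthor{ShSh69} and the device of \citeauthor{BiBi73} of intersecting games by taking minima of utility functions. Since it needs only total balancedness, it yields a representing exchange market along the way. Our subject, however, is the control of that market's equilibria.

\subsection{Competitive payoffs and the inner core}
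Besides (I) and (II), \citet{ShSh75} observed that with transferable utility every nonempty compact convex subset of the core can be obtained. The work closest to ours is that of \citet{Qin93}, who gave affirmative answers to both parts of the conjecture for markets with production. \citet{BrGa14} extended his construction to closed subsets of the inner core that satisfy a strict positive separability condition. These papers give sufficient conditions and do not cover pure exchange. We obtain a condition that is both necessary and sufficient, and our counterexample in Theorem~\ref{thm:four} has a strictly convex frontier, so that each inner core point is the unique maximizer of its weighted sum. For the inclusion of competitive payoffs in the inner core, see also \citet{ClMi05}.

\subsection{Welfare weights and indices}
Describing equilibria by welfare weights goes back to \citet{Negi60}, and the weighted games with side payments are those of \citet{Shap69}. One of our arguments uses fractional coalitions in the sense of \citet{Aubi79}. The index of a competitive equilibrium was introduced by \citet{Dier72}. \citet{MasC77} showed that every nonempty compact set of positive normalized prices is the equilibrium price set of some economy. Theorem~\ref{thm:index} addresses a similar question when the game is held fixed. Its proof follows the principle that components of index zero can be removed while the others cannot, which is familiar from fixed point theory \citep{ONei53} and from the study of Nash equilibria \citep{GoWi05}.

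\section{The model}\label{sec:model}

Let $N=\{1,\dots,n\}$ be a set of $n\ge2$ \emph{players}. A \emph{coalition} is a nonempty set $S\subseteq N$, and it is \emph{proper} if $S\ne N$. We view $\R^S$ as a coordinate subspace of $\R^N$ and write $x_S$ for the projection of $x$ onto it. Further, $x(S)\coloneqq\sum_{i\in S}x_i$, the indicator vector of $S$ is $\one_S$ (with the shorthands $\one_i$ and $\one=\one_N$), and $\pi\circ x\coloneqq(\pi_ix_i)_{i\in N}$. The simplex of \emph{weights} is $\Delta\coloneqq\{\pi\in\R^N_{\ge0}:\pi(N)=1\}$, and $\Delta^\circ$ is the set of its strictly positive elements.

A \emph{game} $V$ assigns to each coalition a set $V(S)=C_S-\R^S_{\ge0}$, where $C_S\subseteq\R^S$ is nonempty, compact, and convex. We write $v_i\coloneqq\max V(\{i\})$. The game is \emph{totally balanced} if $\sum_{S\subseteq T}\lambda_SC_S\subseteq V(T)$ for every coalition $T$ and all $\lambda_S\ge0$ with $\sum_{S\subseteq T}\lambda_S\one_S=\one_T$.

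Each $\pi\in\R^N_{\ge0}$ turns $V$ into a game with side payments, whose worths and core are
\begin{align*}
h_S(\pi)&\coloneqq\max_{x\in C_S}\pi\cdot x,\\
K(\pi)&\coloneqq\{a\in\R^N: a(N)=h_N(\pi)\text{ and }a(S)\ge h_S(\pi)\text{ for all }S\}.
\end{align*}
Both scale linearly with $\pi$, so we normalize weights only when convenient. If $V$ is totally balanced, then this game and all its subgames are balanced, and hence have nonempty cores \citep{Bond63,Shap67}.

\begin{definition}[Inner core]
The \emph{inner core} $\IC(V)$ is the set of all $x\in V(N)$ such that $\pi\circ x\in K(\pi)$ for some $\pi\in\Delta^\circ$.
\end{definition}

A \emph{market} $E$ has a finite number $m$ of commodities. Player $i$ has an endowment $\omega_i\in\R^m_{\ge0}$ and a continuous, concave, nondecreasing utility function $u_i\colon\R^m_{\ge0}\to\R$. We assume that $\sum_i\omega_i$ is strictly positive and that endowments are desirable:
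\begin{equation}\label{eq:desirable}
u_i(y+\omega_i)>u_i(y)\qquad\text{for all }i\in N\text{ and }y\in\R^m_{\ge0}.
\end{equation}
The market \emph{represents} $V$ if, for each $S$, the set $V(S)$ consists of those $x\in\R^S$ for which there are bundles $(y_i)_{i\in S}$ with $\sum_{i\in S}y_i=\sum_{i\in S}\omega_i$ and $u_i(y_i)\ge x_i$ for all $i\in S$.

A \emph{competitive equilibrium} consists of prices $p\in\R^m_{\ge0}$ and bundles $(y_i)_{i\in N}$ with $\sum_iy_i=\sum_i\omega_i$ such that each $y_i$ maximizes $u_i$ over $\{y\in\R^m_{\ge0}:p\cdot y\le p\cdot\omega_i\}$. The vector $(u_i(y_i))_{i\in N}$ is then a \emph{competitive payoff}, and $\CP(E)$ denotes the set of these vectors.

\begin{definition}[Realizable set]
A set $A\subseteq\R^N$ is \emph{realizable} for $V$ if $A=\CP(E)$ for some market $E$ that represents $V$.
\end{definition}

In this terminology, (I) asks whether $\IC(V)$ is realizable, and (II) asks whether $\{x\}$ is realizable for every $x\in\IC(V)$.

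\section{Realizable sets}\label{sec:realizable}

This section describes all realizable sets of a totally balanced game. The omitted proofs are in Appendix~\ref{app:realizable}.

\subsection{Core selections}

\begin{definition}[Core selection]
A \emph{core selection} is a compact set $G\subseteq\{(\pi,a):\pi\in\Delta,\ a\in K(\pi)\}$ that contains at least one pair $(\pi,a)$ for every $\pi\in\Delta$. Its set of \emph{payoffs} is
\[
Z(G)\coloneqq\{x\in V(N):(\pi,\pi\circ x)\in\conv G\text{ for some }\pi\in\Delta^\circ\}.
\]
\end{definition}

Suppose that $x\in V(N)$ and $(\pi,\pi\circ x)=\sum_k\lambda_k(\pi^k,a^k)$ with $\lambda_k>0$ and $(\pi^k,a^k)\in G$. Summing coordinates gives
\begin{equation}\label{eq:tight}
\sum_k\lambda_k\bigl(a^k(N)-\pi^k\cdot x\bigr)=0.
\end{equation}
No term is negative, so $\pi^k\cdot x=h_N(\pi^k)$ for all $k$. Thus, the convex hull only mixes weights for which $x$ is optimal. Moreover, $(\pi\circ x)(S)\ge\sum_k\lambda_kh_S(\pi^k)\ge h_S(\pi)$ for all $S$, and hence $Z(G)\subseteq\IC(V)$.

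\begin{example}
Let $n=2$, $v=(0,0)$, and $C_N=\conv\{(1,0),(0,1)\}$. Then $h_N(\pi)=\max(\pi_1,\pi_2)$ and $\IC(V)=C_N$. For $0<\theta<1$, the pairs $(\pi,\,h_N(\pi)\cdot(\theta,1-\theta))$ form a core selection whose only payoff is $(\theta,1-\theta)$.
\end{example}

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $V$ be totally balanced. A set $A$ is realizable for $V$ if and only if $A=Z(G)$ for some core selection $G$. In this case, $2n\cdot n!$ commodities suffice.
\end{restatable}

The entire graph of $K$ over $\Delta$ is a core selection, and every inner core point is one of its payoffs. This proves the first part of the conjecture.

\begin{corollary}\label{cor:fill}
For every totally balanced game $V$, the inner core $\IC(V)$ is realizable.
\end{corollary}

\subsection{From markets to selections}

Let $E$ be a market. We call $(\pi,a)\in\Delta\times\R^N$ \emph{supported} if there are prices $p\in\R^m_{\ge0}$ with
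\begin{equation}\label{eq:support}
\pi_iu_i(y)\le a_i+p\cdot(y-\omega_i)\qquad\text{for all }i\in N\text{ and }y\in\R^m_{\ge0}.
\end{equation}
In words, $a_i$ bounds the weighted utility, net of payments, that player $i$ can obtain by trading at prices $p$. The supported pairs form a convex set. Summing \eqref{eq:support} shows that every supported pair, every $t\in\R^N_{\ge0}$, and all bundles $y_i$ satisfy
\begin{equation}\label{eq:fractional}
\sum_it_iy_i=\sum_it_i\omega_i\quad\Longrightarrow\quad\sum_it_i\pi_iu_i(y_i)\le t\cdot a.
\end{equation}
If $E$ represents $V$, the case $t=\one_S$ gives $a(S)\ge h_S(\pi)$.

\begin{restatable}{lemma}{lemcompetitive}\label{lem:competitive}
Let $E$ represent $V$. Then $x\in\CP(E)$ if and only if $x\in V(N)$ and $(\pi,\pi\circ x)$ is supported for some $\pi\in\Delta^\circ$.
\end{restatable}

\begin{restatable}{lemma}{lemselection}\label{lem:selection}
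Let $E$ represent $V$, and let $G_E$ be the set of supported pairs $(\pi,a)$ with $a(N)=h_N(\pi)$. Then $G_E$ is a core selection and $Z(G_E)=\CP(E)$.
\end{restatable}

\begin{remark}
Assumption \eqref{eq:desirable} is needed only for the inclusion $\CP(E)\subseteq Z(G_E)$. Our lower bounds on $\CP(E)$ in Theorems~\ref{thm:three}, \ref{thm:index}(b), and~\ref{thm:four} use the opposite inclusion. They therefore also hold for markets that violate \eqref{eq:desirable}.
\end{remark}

\subsection{From selections to markets}

For the converse, we attach prices to each pair in $G$ and let $u_i$ be the largest function compatible with \eqref{eq:support}. There are two kinds of commodities: the \emph{labor} of player $j$, priced at $a_j$, and \emph{claims} to the utility of player $j$, priced at $\pi_j$. A coalition reaches a payoff vector by letting one member collect all its labor and pay the others in claims.

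The difficulty is that this member must own enough claims in advance. If her endowment is valuable relative to her weight, then \eqref{eq:support} drives her utility for small bundles towards $-\infty$. We therefore create a separate block of commodities for every ranking of the players. A block is priced only at weights that agree with its ranking, and in this block a player owns claims only for herself and for those ranked below her. The value of her claims is then at most a constant times her weight, while the highest-ranked member of any coalition can pay all the others. A player's utility is the minimum over the blocks.

It remains to exclude equilibria at prices other than the intended ones. We do so by showing that any other candidate payoff is blocked by a fractional coalition close to $N$.

\section{Unavoidable payoffs}\label{sec:unavoidable}

We call a payoff vector \emph{unavoidable} if it is competitive in every market that represents $V$. The following criterion justifies the claim in Example~\ref{ex:intro}. It is proved in Appendix~\ref{app:unavoidable}, together with Theorem~\ref{thm:three}.

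\begin{restatable}{proposition}{propforced}\label{prop:forced}
Let $V$ be totally balanced, and let $x\in V(N)$ and $\pi\in\Delta^\circ$ satisfy $\pi\circ x\in K(\pi)$. If $K(\pi)$ is a singleton, then $x$ is unavoidable. The converse holds whenever $\pi$ is the only element of $\Delta$ with $\pi\cdot x=h_N(\pi)$.
\end{restatable}

The weights with a singleton core can form a whole curve.

\begin{restatable}{theorem}{thmthree}\label{thm:three}
There is a totally balanced three-player game with a continuum of unavoidable payoffs. In particular, its inner core is nonempty, but no finite set is realizable.
\end{restatable}

Three players are necessary for a counterexample to (II).

\begin{proposition}\label{prop:two}
If $V$ is a totally balanced two-player game and $x^*\in\IC(V)$, then $\{x^*\}$ is realizable.
\end{proposition}

\begin{proof}
Let $a(\pi)\coloneqq\pi\circ x^*+\frac12(h_N(\pi)-\pi\cdot x^*)\one$. As $x^*\in V(N)$ and $x^*\ge v$, the graph $G$ of this function is a core selection. The second term vanishes at the weights that place $x^*$ in the inner core, so $x^*\in Z(G)$. Every $(\pi,a)\in\conv G$ satisfies $a\ge\pi\circ x^*$. Hence every $x\in Z(G)$ satisfies $x\ge x^*$, and Pareto optimality of $x^*$ gives $x=x^*$.
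\end{proof}

\section{Regular games}\label{sec:regular}

The counterexamples so far depend on cores that consist of a single point. We now turn to games in which all cores $K(\pi)$ have full dimension and the frontier is smooth. For these games, Theorem~\ref{thm:main} takes an explicit form. We assume $n\ge3$, and the proofs are in Appendix~\ref{app:regular}.

\begin{definition}[Regular game]
A totally balanced game is \emph{regular} if the following conditions hold.
\begin{enumerate}
\item[(R1)] $C_N$ is a strictly convex body with a unique supporting hyperplane at each boundary point. We write $x(\pi)$ for the maximizer of $\pi\cdot x$ over $C_N$.
\item[(R2)] For each $\pi\in\Delta$, some $a\in K(\pi)$ satisfies $a(S)>h_S(\pi)$ for all proper $S$.
\item[(R3)] If $\pi\in\Delta\setminus\Delta^\circ$, then $x(\pi)$ is not individually rational, that is, $x(\pi)\not\ge v$.
\end{enumerate}
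\end{definition}

\subsection{The index of a component}

By (R1), the map $\pi\mapsto x(\pi)$ is continuous and injective on $\Delta$, so we can work with weights instead of payoffs. Let $r_S(\pi)\coloneqq\pi\cdot x(\pi)_S-h_S(\pi)$ and
\[
I\coloneqq\{\pi\in\Delta^\circ:r_S(\pi)\ge0\text{ for all }S\},\qquad
I^\circ\coloneqq\{\pi\in\Delta:r_S(\pi)>0\text{ for all proper }S\}.
\]
Then $\IC(V)=x(I)$, and we call $x(I^\circ)$ the \emph{strict inner core}. Because $r_{\{i\}}(\pi)=\pi_i(x_i(\pi)-v_i)$, the set $I^\circ$ is an open subset of $\Delta^\circ$, and (R3) makes $I$ compact.

Let $H\coloneqq\{z\in\R^N:z(N)=0\}$. The vectors $\pi\circ x(\pi)-a$ with $a\in K(\pi)$ are the budget deficits that a market can produce at weights $\pi$. They form the set
\[
D(\pi)\coloneqq\{z\in H:z(S)\le r_S(\pi)\text{ for all proper }S\}.
\]
Let $D^\circ(\pi)$ be the subset on which all these inequalities are strict. A \emph{strict field} is a continuous map $\zeta\colon\Delta\to H$ with $\zeta(\pi)\in D^\circ(\pi)$ for all $\pi$. All its zeros lie in $I^\circ$. To speak of its Brouwer degree, we identify the affine hull of $\Delta$ with $H$ by translation.

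\begin{definition}[Index]
The \emph{index} of a connected component $U$ of $I^\circ$ is $\ind U\coloneqq\deg(\zeta,U,0)$, where $\zeta$ is a strict field. The component is \emph{essential} if $\ind U\ne0$.
\end{definition}

\begin{restatable}{lemma}{lemindex}\label{lem:index}
Every regular game has a strict field, and the indices do not depend on its choice. There are finitely many essential components, and their indices sum to $1$.
\end{restatable}

\subsection{Realizable sets of regular games}

\begin{restatable}{theorem}{thmindex}\label{thm:index}
Let $V$ be regular.
\begin{enumerate}
\item[(a)] If $A\subseteq I$ is compact and meets every essential component, then $x(A)$ is realizable.
\item[(b)] Every realizable set has the form $x(A)$, where $A\subseteq I$ is compact and meets the closure of every essential component.
\end{enumerate}
In particular, for $A\subseteq I^\circ$, the set $x(A)$ is realizable if and only if $A$ is compact and meets every essential component.
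\end{restatable}

Applied to singletons, the theorem gives a corrected form of (II).

\begin{corollary}
Let $V$ be regular and $\pi\in I^\circ$. Then $x(\pi)$ is the only competitive payoff of some representing market if and only if no component other than that of $\pi$ is essential.
\end{corollary}

Statement (II) thus holds throughout the strict inner core exactly when the latter is connected. Regularity alone does not bound the number of competitive payoffs that a game can force.

\begin{restatable}{theorem}{thmfour}\label{thm:four}
For every $k$, there is a regular four-player game with $k$ essential components whose closures are pairwise disjoint. Every market that represents this game has at least $k$ competitive payoffs.
\end{restatable}

\section{Discussion}\label{sec:discussion}

With transferable utility, there is one relevant weight vector, and a market may single out any point of the corresponding core. Without side payments, the market has to make a choice for all weights at once, and these choices must fit together in a compact set. This requirement is compatible with filling the inner core, but it can rule out uniqueness. By Theorem~\ref{thm:main}, it is the only restriction that the game places on competitive payoffs.

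Our theorems concern pure exchange, and we use none of the results of \citet{Qin93} and \citet{BrGa14}. Still, our lower bounds depend on the market only through the fact that $G_E$ is a core selection whose payoffs are competitive. They carry over to every production market with this property. A production market with a unique competitive payoff for the game of Theorem~\ref{thm:four} (with $k\ge2$) must therefore lack it. We have not determined whether, or how, the constructions in those two papers avoid this obstruction.

Two further questions remain. Theorem~\ref{thm:index} does not decide the case in which $A$ touches an essential component only on its boundary, so there one has to fall back on Theorem~\ref{thm:main}. We also do not know whether a regular three-player game can have more than one essential component.

\appendix
\section*{APPENDIX}

\section{Proofs omitted from Section~\ref{sec:realizable}}\label{app:realizable}

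\lemcompetitive*

\begin{proof}
$\Rightarrow$: Let $p$ and $(y_i)_{i\in N}$ be an equilibrium with payoff $x$. Clearly, $x\in V(N)$. We have $p\cdot\omega_i>0$, since otherwise $y_i+\omega_i$ would be affordable and, by \eqref{eq:desirable}, better than $y_i$. The zero bundle thus satisfies the budget constraint strictly. By the Kuhn--Tucker theorem \citep[Theorem~28.2]{Rock70}, there is $\mu_i\ge0$ with
\[
u_i(y)\le x_i+\mu_i\,p\cdot(y-\omega_i)\qquad\text{for all }y\in\R^m_{\ge0}.
\]
Taking $y=y_i+\omega_i$ shows that $\mu_i>0$. Let $\pi_i\coloneqq1/\mu_i$, and scale $\pi$ and $p$ by a common factor so that $\pi\in\Delta^\circ$. Then \eqref{eq:support} holds with $a=\pi\circ x$.

$\Leftarrow$: Let $p$ support $(\pi,\pi\circ x)$, and choose bundles with $\sum_iy_i=\sum_i\omega_i$ and $u_i(y_i)\ge x_i$. By \eqref{eq:support},
\[
0\le\pi_i\bigl(u_i(y_i)-x_i\bigr)\le p\cdot(y_i-\omega_i).
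\]
The right-hand sides sum to zero, so each of them vanishes. Hence $y_i$ is affordable and $u_i(y_i)=x_i$. Again by \eqref{eq:support}, no affordable bundle gives player $i$ more than $x_i$.
\end{proof}

\lemselection*

\begin{proof}
By \eqref{eq:fractional}, each $(\pi,a)\in G_E$ satisfies $a\in K(\pi)$.

To see that every $\pi\in\Delta$ occurs, let $\omega\coloneqq\sum_i\omega_i$ and define
\[
W(z)\coloneqq\max\Bigl\{\sum_i\pi_iu_i(y_i):\sum_iy_i=z\Bigr\}\qquad\text{for }z\in\R^m_{\ge0}.
\]
This function is finite, concave, and nondecreasing, so it has a supergradient $p\ge0$ at the interior point $\omega$. Let $(y_i^*)_{i\in N}$ attain $W(\omega)=h_N(\pi)$, and put $a_i\coloneqq\pi_iu_i(y_i^*)-p\cdot(y_i^*-\omega_i)$. Then $a(N)=h_N(\pi)$. For every bundle $y$,
\[
\pi_iu_i(y)-\pi_iu_i(y_i^*)\le W(\omega-y_i^*+y)-W(\omega)\le p\cdot(y-y_i^*),
\]
which is \eqref{eq:support}. Thus $(\pi,a)\in G_E$.

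The cores $K(\pi)$ with $\pi\in\Delta$ are uniformly bounded, so $G_E$ is bounded. Setting $y=0$ in \eqref{eq:support} and summing over $i$ gives $p\cdot\omega\le h_N(\pi)-\sum_i\pi_iu_i(0)$. Since $\omega$ is strictly positive, the prices that support pairs in $G_E$ are bounded as well. Passing to a convergent subsequence of prices shows that $G_E$ is closed. It is therefore a core selection.

All pairs in $\conv G_E$ are supported, so $Z(G_E)\subseteq\CP(E)$ by Lemma~\ref{lem:competitive}. Conversely, let $x\in\CP(E)$ and take $\pi$ from that lemma. We have $\pi\cdot x\ge h_N(\pi)$ by \eqref{eq:fractional}, and equality holds because $x\in V(N)$. Hence $(\pi,\pi\circ x)\in G_E$ and $x\in Z(G_E)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\thmmain*

Lemma~\ref{lem:selection} proves necessity. For sufficiency, fix a core selection $G$. We may assume that $v=0$. Indeed, replacing $C_S$ by $C_S-v_S$ and $(\pi,a)$ by $(\pi,a-\pi\circ v)$ translates $Z(G)$ by $-v$, and this is undone by adding $v_i$ to $u_i$. All pairs in $G$ now have $a\ge0$. Let $\beta$ bound the absolute values of all coordinates of points in the sets $C_S$.

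We first add pairs that will enforce the constraints of proper coalitions:
\[
G'\coloneqq\bigl\{(\pi,a)\in\Delta\times[0,\beta+1]^N: a(S)\ge h_S(\pi)\text{ for all }S,\ \ a(N)\ge h_N(\pi)+1\bigr\}.
\]
The set $\Gamma\coloneqq G\cup G'$ is compact, and all its elements satisfy $a\ge0$ and $a(S)\ge h_S(\pi)$ for all $S$.

\begin{lemma}\label{lem:exact}
For every coalition $T$ and every $\pi\in\Delta\cap\R^T$, there is a pair $(\pi,a)\in\Gamma$ with $a(T)=h_T(\pi)$.
\end{lemma}

\begin{proof}
For $T=N$, take a pair from $G$. Otherwise, let $a_T$ belong to the core of $(h_S(\pi))_{S\subseteq T}$, and put $a_j\coloneqq\beta+1$ for $j\notin T$. Then $0\le a_i\le\beta$ for $i\in T$. Every $S\not\subseteq T$, including $N$, satisfies $a(S)\ge\beta+1\ge h_S(\pi)+1$. Hence $(\pi,a)\in G'$.
\end{proof}

\paragraph{The market.}
For each ranking $\sigma$ of $N$, there is a block of $2n$ commodities. A bundle $y$ has a part $y^\sigma\in\R^N_{\ge0}\times\R^N_{\ge0}$ in this block, listing labor first and claims second. Let $b_i^\sigma$ be the indicator vector of the set consisting of $i$ and all players ranked below $i$. With $M\coloneqq3(\beta+1)$, the endowments are
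\[
\omega_i^\sigma\coloneqq(\one_i,\,Mb_i^\sigma).
\]
Their sum is strictly positive.

A \emph{test} is a triple $(\sigma,\pi,a)$ such that $(\pi,a)\in\Gamma$ and $\pi_i\ge\pi_j$ whenever $\sigma$ ranks $i$ above $j$. Every pair in $\Gamma$ belongs to a test. The price vector $p$ of a test equals $(a,\pi)$ on block $\sigma$ and vanishes elsewhere. For every test, we have
\begin{equation}\label{eq:test}
a_i+p\cdot(y-\omega_i)=p\cdot y-M\pi\cdot b_i^\sigma
\qquad\text{and}\qquad
\pi_i\le\pi\cdot b_i^\sigma\le n\pi_i.
\end{equation}
We define
\begin{equation}\label{eq:utility}
u_i(y)\coloneqq\inf\Bigl\{\frac{p\cdot y-M\pi\cdot b_i^\sigma}{\pi_i}:(\sigma,\pi,a)\text{ is a test with }\pi_i>0\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:market}
These data form a market $E$ in which every pair in $\Gamma$ is supported.
\end{lemma}

\begin{proof}
The infimum in \eqref{eq:utility} ranges over a nonempty set, and it is at least $-Mn$ by \eqref{eq:test}. As an infimum of nondecreasing affine functions, $u_i$ is nondecreasing, concave, and upper semicontinuous. A finite concave function on a polyhedron is also lower semicontinuous \citep[Theorem~10.2]{Rock70}, so $u_i$ is continuous on $\R^m_{\ge0}$. Since $p\cdot\omega_i\ge M\pi_i$ for each test, we get $u_i(y+\omega_i)\ge u_i(y)+M$, which implies \eqref{eq:desirable}.

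The prices of a test satisfy \eqref{eq:support}. For $\pi_i>0$, this follows from the definition of $u_i$. For $\pi_i=0$, we have $\pi\cdot b_i^\sigma=0$ by \eqref{eq:test}, so the inequality reads $0\le p\cdot y$.
\end{proof}

The next lemma is a partial converse of \eqref{eq:fractional} for this market.

\begin{lemma}\label{lem:attain}
Let $S$ be a coalition, and let $t,x\in\R^S$ satisfy $\frac12\le t_i\le\frac32$ and $|x_i|\le\beta+1$ for all $i\in S$. Suppose that
\[
\sum_{i\in S}t_i\pi_ix_i\le t\cdot a\qquad\text{for all }(\pi,a)\in\Gamma.
\]
Then there are bundles $(y_i)_{i\in S}$ with $\sum_{i\in S}t_iy_i=\sum_{i\in S}t_i\omega_i$ and $u_i(y_i)\ge x_i$ for all $i\in S$.
\end{lemma}

\begin{proof}
We define the bundles block by block. Given $\sigma$, let $k$ be the highest-ranked member of $S$, and set
\begin{align*}
y_i^\sigma&\coloneqq\bigl(0,\ Mb_i^\sigma+x_i\one_i\bigr)\qquad\text{for }i\in S\setminus\{k\},\\
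y_k^\sigma&\coloneqq\Bigl(\frac{t}{t_k},\ Mb_k^\sigma-\sum_{i\in S\setminus\{k\}}\frac{t_ix_i}{t_k}\one_i\Bigr).
\end{align*}
These vectors are nonnegative because $b_i^\sigma\ge\one_i$, $b_k^\sigma\ge\one_S$, and $|x_i|$ and $t_i|x_i|/t_k$ are at most $M$. Their $t$-weighted sum equals that of the endowments.

Consider a test with ranking $\sigma$. For $i\in S\setminus\{k\}$, the numerator in \eqref{eq:utility} at $y_i$ equals $\pi_ix_i$. For player $k$, it equals
\[
\frac1{t_k}\Bigl(t\cdot a-\sum_{i\in S\setminus\{k\}}t_i\pi_ix_i\Bigr)\ge\pi_kx_k.
\]
As $\sigma$ was arbitrary, every quotient in the definition of $u_i(y_i)$ is at least $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify three claims about $E$.

\emph{$E$ represents $V$.} By Lemma~\ref{lem:attain} with $t=\one_S$, coalition $S$ can reach every point of $C_S$, and hence of $V(S)$. Conversely, suppose that $S$ can reach $x$. Lemmas~\ref{lem:exact} and~\ref{lem:market}, together with \eqref{eq:fractional}, give $\pi\cdot x\le h_S(\pi)$ for all $\pi\in\Delta\cap\R^S$. These inequalities describe $V(S)$, since this set is closed, convex, and closed under decreasing coordinates.

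\emph{$Z(G)\subseteq\CP(E)$.} All pairs in $\conv G$ are supported by Lemma~\ref{lem:market}, so Lemma~\ref{lem:competitive} applies.

\emph{$\CP(E)\subseteq Z(G)$.} Let $x\in\CP(E)$. By Lemma~\ref{lem:competitive}, $x\in V(N)$ and $(\rho,\rho\circ x)$ is supported for some $\rho\in\Delta^\circ$. Then $\rho\cdot x\ge h_N(\rho)$, and positivity of $\rho$ forces $x\in C_N$. In particular, $|x_i|\le\beta$ for all $i$.

Suppose that $(\rho,\rho\circ x)$ is not in the compact convex set $\conv\Gamma$. Strict separation yields $s,w\in\R^N$ with
\[
w\cdot\pi\le s\cdot a\quad\text{for all }(\pi,a)\in\Gamma,
\qquad\text{but}\qquad
w\cdot\rho>s\cdot(\rho\circ x).
\]
Here, the constant term of the separating hyperplane has been absorbed into $w$, using $\pi(N)=\rho(N)=1$. For $\epsilon>0$, put $t\coloneqq\one+\epsilon s$ and $x_i'\coloneqq(x_i+\epsilon w_i)/t_i$. If $\epsilon$ is small, then $t$ and $x'$ satisfy the bounds of Lemma~\ref{lem:attain} for $S=N$. Moreover, every $(\pi,a)\in\Gamma$ satisfies
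\[
\sum_it_i\pi_ix_i'=\pi\cdot x+\epsilon\,w\cdot\pi\le a(N)+\epsilon\,s\cdot a=t\cdot a.
\]
The lemma thus provides bundles with $\sum_it_iy_i=\sum_it_i\omega_i$ and $u_i(y_i)\ge x_i'$. Applying \eqref{eq:fractional} to the supported pair $(\rho,\rho\circ x)$ gives
\[
\rho\cdot x+\epsilon\,w\cdot\rho=\sum_it_i\rho_ix_i'\le t\cdot(\rho\circ x)=\rho\cdot x+\epsilon\,s\cdot(\rho\circ x),
\]
which contradicts the choice of $s$ and $w$.

Hence $(\rho,\rho\circ x)$ is a convex combination of pairs $(\pi^k,a^k)\in\Gamma$ with positive coefficients, and \eqref{eq:tight} holds for this combination. Each difference $a^k(N)-\pi^k\cdot x$ is nonnegative, and it is at least $1$ for a pair in $G'$. All pairs therefore belong to $G$, and $x\in Z(G)$.
\end{proof}

\section{Proofs omitted from Section~\ref{sec:unavoidable}}\label{app:unavoidable}

\propforced*

\begin{proof}
If $K(\pi)=\{\pi\circ x\}$, then every core selection contains $(\pi,\pi\circ x)$. By Lemma~\ref{lem:selection}, $x$ is unavoidable.

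For the converse, let $a^*\in K(\pi)$ differ from $\pi\circ x$. The cores $K(\rho)$ are nonempty polytopes with a common constraint matrix and right-hand sides that are continuous in $\rho$. By the error bound of \citet{Hoff52}, the Hausdorff distance between two such polytopes is at most a constant times the distance between their right-hand sides. The point of $K(\rho)$ nearest to $a^*$ therefore depends continuously on $\rho$, and its graph $G$ is a core selection. If $x\in Z(G)$, then by \eqref{eq:tight} only pairs with weights $\pi$ appear in the corresponding convex combination. This gives $\pi\circ x=a^*$, which is false. By Theorem~\ref{thm:main}, some representing market does not have $x$ as a competitive payoff.
\end{proof}

Both of our main examples use the following notion. Given sets $C_S$ for all proper coalitions, their \emph{cover} $B$ is the set of all sums $\sum_{S\ne N}\lambda_Sc_S$ with $c_S\in C_S$, $\lambda_S\ge0$, and $\sum_{S\ne N}\lambda_S\one_S=\one$. The cover is compact and convex. If the balancedness condition holds for all proper $T$, then every compact convex $C_N\supseteq B$ yields a totally balanced game. Furthermore,
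\begin{equation}\label{eq:cover}
\max_{z\in B}\pi\cdot z=\min\{a(N):a(S)\ge h_S(\pi)\text{ for all proper }S\}
\end{equation}
by linear programming duality.

\thmthree*

\begin{proof}
Indices of players are taken modulo $3$. Let $C_{\{i\}}\coloneqq\{-2\cdot\one_i\}$ and $C_{\{i,i+1\}}\coloneqq\{\one_i-\one_{i+1}\}$. The balancedness condition holds for all pairs. For $s\in[2,3]$, define
\[
\pi^s\coloneqq\Bigl(\frac1{s+1},\ \frac1{s-1},\ \frac1s\Bigr),
\qquad
x^s\coloneqq\frac1{s^3-s}\bigl(-(s+1)^2,\ -(s-1)^2,\ 2s^2\bigr).
\]
Let $C_N$ be the convex hull of the cover $B$ and all points $x^s$. The resulting game is totally balanced.

Substitution shows that $\pi^s_ix^s_i=\pi^s_{i-1}-\pi^s_{i+1}$ for all $i$. The vector $a^s\coloneqq\pi^s\circ x^s$ therefore satisfies
\[
a^s(N)=0\qquad\text{and}\qquad a^s_i+a^s_{i+1}=\pi^s_i-\pi^s_{i+1}=h_{\{i,i+1\}}(\pi^s).
\]
It also satisfies the singleton constraints, since all coordinates of $x^s$ are at least $-\frac32$. By \eqref{eq:cover}, $\pi^s\cdot z\le0$ for all $z\in B$.

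Next, let $s,t\in[2,3]$. Applying the identity
\[
\frac{(t+j)^2}{s+j}=(s+j)+2(t-s)+\frac{(t-s)^2}{s+j}
\]
for $j=1,-1,0$, we obtain
\[
\pi^s\cdot x^t=\frac{(t-s)^2}{t^3-t}\Bigl(\frac2s-\frac1{s+1}-\frac1{s-1}\Bigr)=-\frac{2(t-s)^2}{(t^3-t)(s^3-s)}\le0,
\]
with equality for $t=s$. Hence $h_N(\pi^s)=0$ and $a^s\in K(\pi^s)$.

The worths of the three pairs sum to $0=2h_N(\pi^s)$. Every element of $K(\pi^s)$ thus meets all three pair constraints with equality, and these equations have a unique solution. By Proposition~\ref{prop:forced}, each $x^s$ is unavoidable. The points $x^s$ are distinct because $x^s_3=2s/(s^2-1)$ is strictly decreasing in $s$.
\end{proof}

\section{Proofs omitted from Section~\ref{sec:regular}}\label{app:regular}

We repeatedly use the following consequence of partitions of unity. Suppose that each point $\pi$ of a compact set is assigned a nonempty convex set of vectors, and that each vector assigned to $\pi$ is also assigned to all points near $\pi$. Then one can choose a vector from each of these sets continuously in $\pi$. We refer to this as \emph{patching}.

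\lemindex*

\begin{proof}
The sets $D^\circ(\pi)$ are convex, and nonempty by (R2). Since the functions $r_S$ are continuous, patching yields a strict field $\zeta$.

A convex combination of strict fields is a strict field and has no zeros outside $I^\circ$. The boundary of a component of $I^\circ$ is disjoint from $I^\circ$. By homotopy invariance, its index does not depend on the field.

The zeros of $\zeta$ form a compact subset of $I^\circ$, so they meet only finitely many components. All other components have index zero, and the indices sum to $\deg(\zeta,\Delta^\circ,0)$. If $\pi_i=0$, then $\zeta_i(\pi)<r_{\{i\}}(\pi)=0$, and the $i$-th coordinate of $\pi-\one/n$ is negative as well. The linear homotopy between $\zeta$ and $\pi\mapsto\pi-\one/n$ thus has no zero on the boundary of $\Delta$, and the degree is $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:index}}

We need Hopf's extension theorem \citep[see, e.g.,][Chapter~1]{KrZa84}, which is part (i) of the following lemma.

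\begin{lemma}\label{lem:hopf}
Let $d\ge2$, let $W\subseteq\R^d$ be bounded, open, and connected, and let $f\colon\overline W\to\R^d$ be continuous with no zero on $\partial W$.
\begin{enumerate}
\item[(i)] If $\deg(f,W,0)=0$, then $f|_{\partial W}$ has a continuous extension to $\overline W$ without zeros.
\item[(ii)] For every $w\in W$, the map $f|_{\partial W}$ has a continuous extension to $\overline W$ whose only zero is $w$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (ii)]
Take a closed ball $O\subseteq W$ centered at $w$. Choose a map from $\partial O$ to the unit sphere with degree $\deg(f,W,0)$, and extend it radially to $O$ so that it vanishes only at $w$. By Tietze's theorem, this map and $f|_{\partial W}$ have a common continuous extension to $\overline W$. By additivity, its degree on $W\setminus O$ is zero. As $d\ge2$, this set is connected, and (i) removes all zeros from it.
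\end{proof}

\thmindex*

\begin{proof}
For a core selection $G$, define
\[
F_G(\pi)\coloneqq\conv\{\pi\circ x(\pi)-a:(\pi,a)\in G\}\subseteq D(\pi).
\]
These sets are nonempty and convex, and the graph of $F_G$ is compact.

Consider $x\in Z(G)$, with $(\pi,\pi\circ x)=\sum_k\lambda_k(\pi^k,a^k)$ as in \eqref{eq:tight} and $\pi\in\Delta^\circ$. The point $x$ is optimal for all $\pi^k$ and hence for $\pi$, so $x=x(\pi)\in C_N$. By (R1), all $\pi^k$ equal $\pi$. It follows that
\begin{equation}\label{eq:zeros}
Z(G)=x(A_G),\qquad\text{where }A_G\coloneqq\{\pi\in I:0\in F_G(\pi)\}.
\end{equation}

(a) Let $\zeta$ be a strict field. We modify it on each of the finitely many components $U$ of $I^\circ$ in which it has a zero. If $U$ is essential, choose $w\in A\cap U$. The zeros of $\zeta$ in $U$ form a compact set. There is thus an open connected set $W$ with $\overline W\subseteq U$ that contains these zeros and, in the essential case, the point $w$. By excision, $\deg(\zeta,W,0)=\ind U$.

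Lemma~\ref{lem:hopf} provides a continuous $f\colon\overline W\to H$ that agrees with $\zeta$ on $\partial W$. It has no zero if $U$ is inessential, and only the zero $w$ otherwise. Since $r_S>0$ on $\overline W$ for all proper $S$, we can replace $\zeta$ on $\overline W$ by
\[
\frac{f(\pi)}{\max\bigl\{1,\ \max_{S\ne N}f(\pi)(S)/r_S(\pi)\bigr\}}.
\]
This vector belongs to $D(\pi)$, and on $\partial W$ the denominator equals $1$.

After all modifications, we have a continuous map $\tilde\zeta$ on $\Delta$ with $\tilde\zeta(\pi)\in D(\pi)$, all of whose zeros lie in $A$. The set
\[
G\coloneqq\bigl\{(\pi,\ \pi\circ x(\pi)-\tilde\zeta(\pi)):\pi\in\Delta\bigr\}\cup\bigl\{(\pi,\ \pi\circ x(\pi)):\pi\in A\bigr\}
\]
is a core selection with $A_G=A$. By \eqref{eq:zeros} and Theorem~\ref{thm:main}, $x(A)$ is realizable.

(b) A realizable set equals $x(A_G)$ for some core selection $G$, and $A_G$ is compact because $I$ and the graph of $F_G$ are. Let $U$ be a component with $\overline U\cap A_G=\emptyset$. We show that $\ind U=0$.

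Since $\overline U\subseteq I$, we have $0\notin F_G(\pi)$ for all $\pi\in\overline U$. For each such $\pi$, some vector $c$ satisfies $c\cdot z>0$ for all $z\in F_G(\pi)$. By compactness of the graph, every such $c$ also works for nearby weights. Patching gives a continuous map $c$ on $\overline U$ with $c(\pi)\cdot z>0$ for all $z\in F_G(\pi)$.

The set $D^\circ(\pi)$ is dense in $D(\pi)\supseteq F_G(\pi)$. The convex sets $\{z\in D^\circ(\pi):c(\pi)\cdot z>0\}$ are therefore nonempty. Patching once more, we obtain a continuous map $\zeta'$ on $\overline U$ with $\zeta'(\pi)\in D^\circ(\pi)$ and without zeros. The linear homotopy from $\zeta'$ to a strict field stays in $D^\circ(\pi)$, so it has no zero on $\partial U$. Thus $\ind U=\deg(\zeta',U,0)=0$.

The final assertion follows from (a), (b), and $\overline U\cap I^\circ=U$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}

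\thmfour*

\begin{proof}
We first choose the proper coalitions so that the triples determine the budget deficits near $k$ given weight vectors. We then choose the grand coalition so that the game is regular and these deficits change only slightly.

\emph{Proper coalitions.} For $\ell=1,\dots,k$, let
\[
x^\ell\coloneqq-(4^{-\ell},4^{-\ell},4^\ell,4^\ell),\qquad\pi^\ell\coloneqq(4^\ell,4^\ell,4^{-\ell},4^{-\ell}).
\]
Every triple $S$ meets both $\{1,2\}$ and $\{3,4\}$. Hence $\pi^\ell\cdot x^\ell_S=-3$, whereas $\pi^\ell\cdot x^j_S\le-4$ for $j\ne\ell$. Choose $\delta>0$ with $2\delta\|\pi^\ell\|<1$ for all $\ell$, where $\|\cdot\|$ is the Euclidean norm. For a triple $S$, let $C_S$ be the convex hull of the $k$ balls in $\R^S$ with radius $\delta$ and centers
\[
o_S^\ell\coloneqq x^\ell_S-\delta\,\pi^\ell_S/\|\pi^\ell_S\|.
\]
For $|S|\le2$, let $C_S\coloneqq\{-\gamma\one_S\}$ with $\gamma\coloneqq4^k+1$. All coordinates of $x^\ell$ exceed $-\gamma$, and $x^\ell_S\in C_S$ for all triples. The balancedness condition therefore holds for all proper coalitions.

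By the choice of $\delta$, only the $\ell$-th ball matters for weights near $\pi^\ell$. For these weights and every triple $S$, we have $h_S(\pi)=\pi\cdot o_S^\ell+\delta\|\pi_S\|$. At $\pi^\ell$, this function has gradient $x^\ell_S$. Its Hessian is positive semidefinite, and its kernel consists of the vectors $\rho$ for which $\rho_S$ is a multiple of $\pi^\ell_S$.

\emph{Local degrees.} Near $\pi^\ell$, define
\[
g(\pi)\coloneqq\frac13\sum_{|S|=3}h_S(\pi),\qquad
\hat a_i(\pi)\coloneqq g(\pi)-h_{N\setminus\{i\}}(\pi),\qquad
\hat\zeta(\pi)\coloneqq\pi\circ\nabla g(\pi)-\hat a(\pi).
\]
The vector $\hat a(\pi)$ sums to $g(\pi)$ and meets all triple constraints with equality. We have $\nabla g(\pi^\ell)=x^\ell$ and $\hat a(\pi^\ell)=\pi^\ell\circ x^\ell$. Near $\pi^\ell$, the vector $\hat a(\pi)$ thus also satisfies the constraints of the smaller coalitions. Since weights $\frac13$ on the triples are balanced, \eqref{eq:cover} shows that $g$ is the support function of the cover $B$ near $\pi^\ell$.

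By Euler's identity, $\hat\zeta$ takes values in $H$, and $\hat\zeta(\pi^\ell)=0$. As $\nabla\hat a_i(\pi^\ell)=x^\ell_i\one_i$, the derivative of $\hat\zeta$ at $\pi^\ell$ is
\[
\rho\longmapsto\pi^\ell\circ\bigl(\nabla^2g(\pi^\ell)\,\rho\bigr).
\]
It vanishes only if $\rho_S$ is a multiple of $\pi^\ell_S$ for every triple $S$, that is, only if $\rho$ is a multiple of $\pi^\ell$. It is therefore invertible on $H$. By homogeneity, $\pi^\ell/\pi^\ell(N)$ is a nondegenerate zero of $\hat\zeta$ on $\Delta$. We can choose balls $W_\ell$ around these zeros, open relative to $\Delta$ and with pairwise disjoint closures in $\Delta^\circ$, such that the formulas above hold on a neighborhood of $\overline{W_\ell}$, the map $\hat\zeta$ has no zero on $\partial W_\ell$, and $\deg(\hat\zeta,W_\ell,0)=\pm1$.

\emph{The grand coalition.} Choose $L>6+3\gamma$ so large that $L-L^2\pi_i<g(\pi)$ for all $i$ and all $\pi\in\bigcup_\ell\overline{W_\ell}$. Let $B'$ be the convex hull of $B$ and the four points $L\one-L^2\one_i$. Its support function still equals $g$ near each $\overline{W_\ell}$. Smooth strictly convex bodies are dense among compact convex sets \citep[Section~2.7]{Schn14}. For $0<\epsilon\le1$, we can therefore choose a body $C_N$ satisfying (R1) that contains $B'$ in its interior and lies within distance $\epsilon$ of $B'$. The resulting game is totally balanced.

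For (R2), take a minimizer $a$ in \eqref{eq:cover}, and divide the positive amount $h_N(\pi)-a(N)$ equally among the players. For (R3), note that all coordinates of points in $B$ are at most $1$, and that the four added points have negative coordinate sums. Hence $z(N)\le6$ for all $z\in C_N$. If $z\in C_N$ is individually rational, then all its coordinates are at most $6+3\gamma<L$. On the other hand, $\pi\in\Delta$ and $\pi_i=0$ imply $h_N(\pi)\ge L$. So $x(\pi)$ is not individually rational, and the game is regular.

\emph{Essential components.} Let $\pi\in\overline{W_\ell}$ and $\eta\coloneqq h_N(\pi)-g(\pi)\in[0,\epsilon]$. For $a\in K(\pi)$, the triple constraints give $a_i\le\hat a_i(\pi)+\eta$. Together with $a(N)=g(\pi)+\eta$, this gives $a_i\ge\hat a_i(\pi)-2\eta$. Moreover, when differentiable convex functions converge to a differentiable convex function on an open convex set, their gradients converge uniformly on compact subsets \citep[Theorem~25.7]{Rock70}. Hence $x(\pi)=\nabla h_N(\pi)$ tends to $\nabla g(\pi)$ uniformly on $\overline{W_\ell}$ as $\epsilon\to0$. For small $\epsilon$, we conclude that
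\[
\|z-\hat\zeta(\pi)\|<\|\hat\zeta(\pi)\|\qquad\text{for all }\ell,\ \pi\in\partial W_\ell,\text{ and }z\in D(\pi).
\]
This has two consequences. First, $0\notin D(\pi)$ on $\partial W_\ell$, so every component of $I^\circ$ that meets $W_\ell$ lies inside $W_\ell$. Second, every strict field has the same degree on $W_\ell$ as $\hat\zeta$, namely $\pm1$. By additivity of the degree, each $W_\ell$ contains an essential component. The closures of these components are pairwise disjoint, and the bound on the number of competitive payoffs follows from Theorem~\ref{thm:index}(b) and the injectivity of $\pi\mapsto x(\pi)$.
\end{proof}

\end{document}
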